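\documentclass[11pt]{article}
\usepackage{amsmath,amsthm,amssymb}
\usepackage{parskip}
\usepackage[T1]{fontenc}
\usepackage[textheight=23cm,textwidth=16.5cm]{geometry}

\theoremstyle{plain}
\numberwithin{equation}{section}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\newtheorem{remark}[theorem]{Remark}

\DeclareMathOperator{\Hess}{Hess}
\renewcommand{\Re}{\operatorname{Re}}
\renewcommand{\Im}{\operatorname{Im}}
\newcommand{\C}{\mathbb{C}}
\newcommand{\bd}{\partial\Omega}

\begin{document}

\title{The Diederich--Forn\ae ss index: a short proof of the boundary characterization}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
B.~Liu showed that the Diederich--Forn\ae ss index of a bounded pseudoconvex domain in $\C^n$ is determined by a differential inequality on the null space of the Levi form. We give a short proof of this theorem. After a linear substitution in the test vector, Taylor's formula of first order splits the complex Hessian of $-(-\rho)^\eta$ into the Levi form, a perfect square and Liu's expression. Both halves of the theorem are read off from this formula. The proof covers $C^3$ boundaries and allows all $C^2$ defining functions. We also recover the index $\pi/(2\beta)$ of the $\beta$-worm domain.
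\end{abstract}

\section{Introduction}\label{sec0}

Pseudoconvexity of a smoothly bounded domain $\Omega\subset\C^n$ can be tested in two places. In the interior, it says that $-\log\operatorname{dist}(\cdot,\bd)$ is plurisubharmonic. On the boundary, it says that the Levi form is nonnegative. Diederich and Forn\ae ss \cite{DF77b} found that the logarithm in the first test can be traded for a small power, if the distance is replaced by a suitable defining function. The best power is an invariant of the domain.

\begin{definition}\label{df}
A \emph{defining function} of a bounded domain $\Omega$ is a real $C^2$ function $\rho$ on a neighborhood of $\overline\Omega$ with $\Omega=\{\rho<0\}$ and $\nabla\rho\ne0$ on $\bd$. A number $\eta\in(0,1)$ is a \emph{Diederich--Forn\ae ss exponent} of $\Omega$ if $-(-\rho)^\eta$ is plurisubharmonic in $\Omega$ for some defining function $\rho$. The \emph{Diederich--Forn\ae ss index} of $\Omega$ is the supremum of these exponents.
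\end{definition}

The index gives Sobolev estimates for the Bergman projection (Berndtsson--Charpentier \cite{BC00}), but it is hard to compute from the definition. Liu \cite{Liu} supplied the matching boundary test. He attached an index to $\bd$ through an inequality on the null vectors of the Levi form (Definition \ref{dfb}) and proved that the two indices agree (Theorem \ref{equiv}). With this he computed the index of the worm domains (Theorem \ref{calcworm}). The present paper gives a new proof of these results.

Several proofs are known. Liu computes with covariant derivatives and studies the discriminant of the Hessian on planes spanned by a tangent and a normal field. Yum \cite{Yum} rewrote Liu's inequality in terms of the D'Angelo form. Adachi--Yum \cite{AY} proved that version in complex manifolds, using adapted holomorphic coordinates and limits of determinants. Dall'Ara--Mongodi \cite[Section 6]{DM} differentiate a determinant in the normal direction; see also \cite{ALS}. Harrington \cite{Ha1} expands a Schur complement by means of Weinstock's formula for the distance function, and in \cite{Ha2} he reaches $C^2$ boundaries in Hermitian manifolds. We keep to Liu's setting of $C^3$ boundaries in $\C^n$.

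The common difficulty is that the entries of the Hessian blow up at different rates near the boundary. We remove it by a choice of test vector. At the point $p-t\nu$ on the inner normal through $p\in\bd$, we write every vector as $L+t\sigma\nu$, where $L$ is complex tangent \emph{at $p$} and $\sigma\in\C$. The vectors $L$ and $\nu$ are constant, so only the defining function has to be differentiated. Up to a positive factor, the Hessian becomes
\[
\frac{\text{Levi form of }L}{|r|}\;+\;\text{a perfect square}\;-\;\text{Liu's expression}\;+\;o(1),
\]
where $r$ is a fixed defining function (Lemma \ref{expansion}). Making the first two terms vanish shows that Liu's inequality is necessary. Their nonnegativity shows that its strict form is sufficient. No determinants, frames, connections, special coordinates or properties of the D'Angelo form are needed, and the boundary is not divided into weakly and strongly pseudoconvex parts.

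Some ingredients are borrowed. Expanding the Levi form along the normal goes back to Range \cite{Ra81}. Test vectors with one rescaled component occur in the classical upper bound for the worm; see \cite{KP08}. The closest predecessor of Lemma \ref{expansion} is Harrington's expansion of the Schur complement in \cite[Section 5]{Ha1}. The estimate in Lemma \ref{quotient} is also in \cite{Ha1}, with another proof. The reality statement in Lemma \ref{null} is a form of a result of Boas--Straube \cite{BS93}, and the perturbation by $|z|^2$ in Lemma \ref{strict} is Liu's. We prove all of these statements in the form needed, so Theorem \ref{equiv} rests on calculus alone.

Section \ref{sec1} fixes notation and contains two elementary lemmas. Section \ref{sec2} proves the expansion and Theorem \ref{equiv}. Section \ref{sec3} treats the worm domains.

\section{Preliminaries}\label{sec1}

Let $\Omega\subset\C^n$ be a bounded pseudoconvex domain with a fixed defining function $r$ of class $C^3$. Subscripts on functions denote complex partial derivatives, and $D$ denotes the real derivative. We identify $v\in\C^n$ with $\sum v_j\,\partial/\partial z_j$ and write
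\[
vf=\sum v_jf_j,\qquad H_f(v,w)=\sum f_{j\bar k}v_j\bar w_k,\qquad H_f(v)=H_f(v,v).
\]
Near $\bd$ let $\nu=(r_{\bar1},\dots,r_{\bar n})/\sum|r_j|^2$. This field is $C^2$, satisfies $\nu r=1$, and points along the outer normal. For $p\in\bd$ let $T_p=\{L\in\C^n:Lr(p)=0\}$, so that $\C^n=T_p\oplus\C\nu(p)$. Pseudoconvexity means that $H_r(L)\ge0$ on $T_p$. We call $L\in T_p$ \emph{null} if $H_r(L)=0$.

Quantities are evaluated at $p$ unless another point is shown. For $L\in T_p$ put
\[
A=\sum r_{j\bar k}L_j\bar\nu_k,\qquad B=\sum r_{jk}L_j\nu_k,\qquad
\Gamma=\sum r_{j\bar kl}L_j\bar L_k\nu_l,\qquad \kappa=\Gamma-\bar AB .
\]
These are Taylor coefficients of $r$. Indeed, if $z=p+\tau\nu+o(\tau)$ and $v=L+\sigma\nu$, with complex $\tau\to0$ and $\sigma=O(\tau)$, then
\begin{equation}\label{taylor}
\begin{aligned}
r(z)&=2\Re\tau+o(\tau),\\
vr(z)&=\sigma+\tau B+\bar\tau A+o(\tau),\\
H_r|_z(v)&=H_r(L)+2\Re(\tau\Gamma+\sigma\bar A)+o(\tau).
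\end{aligned}
\end{equation}
For $z=p+\tau\nu$, the errors are uniform in $p\in\bd$ and in bounded $L$ and $\sigma/\tau$.

The first lemma serves only to recognize $\kappa$ in Liu's formula.

\begin{lemma}\label{null}
If $L\in T_p$ is null, then $\kappa$ is real and $\kappa=\sum_k L(\nu r_{\bar k})\,\bar L_k$.
\end{lemma}

\begin{proof}
Take a curve $z=p+is\nu+o(s)$ in $\bd$, with $s$ real, and choose $\sigma$ so that $vr(z)=0$. By \eqref{taylor}, $\sigma=is(A-B)+o(s)$ and $0\le H_r|_z(v)=-2s\Im\kappa+o(s)$. Since $s$ takes both signs, $\Im\kappa=0$.

The sum in the lemma equals $\Gamma+H_r(w,L)$, where $w=(L\nu_1,\dots,L\nu_n)$. Differentiating $\nu r=1$ gives $wr=-B$, so $w+B\nu\in T_p$. The Cauchy--Schwarz inequality on $T_p$ gives $H_r(w+B\nu,L)=0$, that is, $H_r(w,L)=-\bar AB$.
\end{proof}

The second lemma is needed only because Definition \ref{df} admits defining functions that are merely $C^2$.

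\begin{lemma}\label{quotient}
Let $\rho$ be a defining function and $\psi=\log(\rho/r)$. Then $\psi$ is $C^1$ near $\overline\Omega$ and $C^2$ in $\Omega$, and $rD^2\psi\to0$ uniformly at $\bd$.
\end{lemma}

\begin{proof}
In local coordinates $(r,x)$ we have $\rho/r=\int_0^1(\partial\rho/\partial r)(sr,x)\,ds$, which is positive and $C^1$. Hence $\psi$ is $C^1$, and so is $rD\psi=e^{-\psi}D\rho-Dr$. In $\Omega$ the derivative of $rD\psi$ is $Dr\otimes D\psi+rD^2\psi$. On $\bd$ it is $Dr\otimes D\psi$, because $r$ vanishes there and $D\psi$ is continuous. The continuity of this derivative proves the lemma.
\end{proof}

\section{The boundary version of the Diederich--Forn\ae ss index}\label{sec2}

For $\eta\in(0,1)$ write $\alpha=\eta/(1-\eta)$. For a real $C^2$ function $\psi$ near $\bd$, and for $L\in T_p$, set
\[
E_\eta(\psi)=\alpha|A+L\psi|^2+H_\psi(L)+\Re\kappa .
\]
This is a Hermitian form in $L$ that depends continuously on $p$. On null vectors it will turn out to be Liu's expression.

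Let $u=-(-re^\psi)^\eta=-\exp\eta\big(\log(-r)+\psi\big)$. By the chain rule, in $\Omega$,
\begin{equation}\label{Q}
Q(v):=\frac{H_u(v)}{\eta|u|}=\frac{H_r(v)}{|r|}+\Big|\frac{vr}{r}\Big|^2-H_\psi(v)-\eta\Big|\frac{vr}{r}+v\psi\Big|^2 .
\end{equation}

\begin{lemma}\label{expansion}
For $p\in\bd$, $L\in T_p$, $\zeta\in\C$ and $t>0$, put
\[
z=p-t\nu,\qquad v=L+t(B-A-2\zeta)\nu .
\]
If $\psi$ is $C^2$ near $\bd$, then as $t\to0$, uniformly in $p$ and in bounded $(L,\zeta)$,
\begin{equation}\label{main}
Q|_z(v)=\frac{H_r(L)}{|r(z)|}+(1-\eta)\big|\zeta-\alpha(A+L\psi)\big|^2-E_\eta(\psi)+o(1).
\end{equation}
If instead $\psi=\log(\rho/r)$ for a $C^2$ defining function $\rho$, then \eqref{main} holds with $\psi$ replaced on the right by $\psi_t(x)=\psi(x-t\nu(x))$, which is $C^2$ near $\bd$.
\end{lemma}

\begin{proof}
By \eqref{taylor} we have $r(z)=-2t+o(t)$ and, at $z$,
\[
\frac{vr}{r}=\zeta+A+o(1),\qquad
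\frac{H_r(v)}{|r|}=\frac{H_r|_p(L)}{|r|}-\Re\kappa-|A|^2-2\Re(\zeta\bar A)+o(1).
\]
Also $v\psi(z)=L\psi+o(1)$ and $H_\psi|_z(v)=H_\psi(L)+o(1)$. With $c=A+L\psi$, formula \eqref{Q} becomes
\[
Q|_z(v)=\frac{H_r(L)}{|r(z)|}-\Re\kappa-H_\psi(L)+|\zeta|^2-\eta|\zeta+c|^2+o(1).
\]
Since $|\zeta|^2-\eta|\zeta+c|^2=(1-\eta)|\zeta-\alpha c|^2-\alpha|c|^2$, this is \eqref{main}.

In the second case $D\psi$ is bounded and $tD^2\psi(z)=o(1)$, by Lemma \ref{quotient}. The chain rule then gives $D\psi_t(p)=D\psi(z)+o(1)$ and $D^2\psi_t(p)=D^2\psi(z)+o(1)$. As $v=L+O(t)$, it follows that $v\psi(z)=L\psi_t+o(1)$ and $H_\psi|_z(v)=H_{\psi_t}(L)+o(1)$. The rest is unchanged.
\end{proof}

\begin{lemma}\label{both}
Let $\eta\in(0,1)$.
\begin{enumerate}
\item If $\eta$ is a Diederich--Forn\ae ss exponent, then for each $\varepsilon>0$ there is a $C^2$ function $\psi$ near $\bd$ with $E_\eta(\psi)\le\varepsilon|L|^2$ on all null vectors.
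\item If $\psi\in C^\infty(\C^n)$ and $E_\eta(\psi)<0$ on all nonzero null vectors, then $\eta$ is a Diederich--Forn\ae ss exponent.
\end{enumerate}
\end{lemma}

\begin{proof}
1. Let $-(-\rho)^\eta$ be plurisubharmonic, and use the second case of Lemma \ref{expansion}. Take $L$ null with $|L|=1$, and take $\zeta=\alpha(A+L\psi_t)$, which is bounded. Then $0\le Q|_z(v)=-E_\eta(\psi_t)+o(1)$ uniformly. So $\psi_t$ works for small $t$.

2. Consider the compact set $K=\{(p,L,\zeta):p\in\bd,\ L\in T_p,\ |L|^2+|\zeta|^2=1\}$ and the continuous function
\[
G=(1-\eta)|\zeta-\alpha(A+L\psi)|^2-E_\eta(\psi).
\]
On $K$ we have $H_r(L)\ge0$, and $G>0$ wherever $H_r(L)=0$; note that $G=1-\eta$ when $L=0$. By compactness, $mH_r(L)+G$ has a positive minimum on $K$ for some large $m$. Since $1/|r(z)|\to\infty$, formula \eqref{main} gives $Q|_z(v)>0$ on $K$ for all small $t$. The map $(L,\zeta)\mapsto v$ is a linear bijection onto $\C^n$, and the points $p-t\nu$ fill an inner collar of $\bd$. Thus $u$ is plurisubharmonic on $\Omega\cap\{u>-3\delta\}$ for some $\delta>0$.

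Choose a smooth convex function $h$ that is constant on $(-\infty,-2\delta]$ and satisfies $h(s)=s$ for $s\ge-\delta$. Then $h\circ u$ is negative and plurisubharmonic in all of $\Omega$. The function $-(-h\circ u)^{1/\eta}$ equals $re^\psi$ near $\bd$, so it extends to the required defining function.
\end{proof}

Any decrease of $\eta$ closes the gap between the two parts of this lemma.

\begin{lemma}\label{strict}
Suppose that for each $\varepsilon>0$ there is a $C^2$ function $\psi$ near $\bd$ with $E_\eta(\psi)\le\varepsilon|L|^2$ on all null vectors. Then for each $\eta'\in(0,\eta)$ there is $\varphi\in C^\infty(\C^n)$ with $E_{\eta'}(\varphi)<0$ on all nonzero null vectors.
\end{lemma}

\begin{proof}
Since $\alpha'=\eta'/(1-\eta')<\alpha$, there is $M>0$ with $\alpha'|x+y|^2\le\alpha|x|^2+M|y|^2$ for all $x,y\in\C$. Let $R=\max_{\bd}|z|$ and $\varepsilon=1/(9MR^2)$, and take the corresponding $\psi$. On null vectors,
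\[
E_{\eta'}(\psi-3\varepsilon|z|^2)\le E_\eta(\psi)+9MR^2\varepsilon^2|L|^2-3\varepsilon|L|^2\le-\varepsilon|L|^2 .
\]
Let $\varphi$ be a smooth function sufficiently close to $\psi-3\varepsilon|z|^2$ in $C^2$ near $\bd$.
\end{proof}

We now state Liu's definition in his notation. Let $\Sigma\subset\bd$ be the compact set of points that have a nonzero null vector, and let $N=\frac12\|\nabla r\|\,\nu$. Let $g$ be the Hermitian extension of the Euclidean metric and $\nabla$ the flat connection. In coordinates,
\[
\Hess_f=H_f,\qquad g(\nabla_L\nabla_N\nabla r,L)=\sum_kL(Nr_{\bar k})\,\bar L_k .
\]

\begin{definition}[Liu \cite{Liu}]\label{dfb}
The \emph{Diederich--Forn\ae ss index of $\bd$} is the supremum of the $\eta\in(0,1)$ for which there is a smooth real function $\psi$ on a neighborhood of $\Sigma$ in $\bd$ such that, for every null vector $L$,
\begin{equation}\label{liu}
\begin{split}
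&\Big(\frac1{1-\eta}-1\Big)\big|(\overline L\psi)(Nr)+\Hess_r(N,L)\big|^2\\
&+\frac{\|\nabla r\|}2\bigg(\frac{\|\nabla r\|}2\Hess_\psi(L,L)+g(\nabla_L\nabla_N\nabla r,L)+\|\nabla r\|\,L\Big(\frac1{\|\nabla r\|}\Big)\Hess_r(N,L)\bigg)\le0 .
\end{split}
\end{equation}
\end{definition}

Here ``smooth'' may mean any regularity from $C^2$ up to that of $\bd$. After a cutoff away from $\Sigma$, we regard $\psi$ as extended to a $C^2$ function near $\bd$. The extension does not matter. If $f=0$ on $\bd$ near $p$, then $f-\lambda r$ has a critical point at $p$ for some real $\lambda$ and vanishes on $\bd$ near $p$. Hence $Lf=0$ and $H_f(L)=\lambda H_r(L)=0$ for null $L$.

\begin{theorem}[Liu \cite{Liu}]\label{equiv}
Let $\Omega\subset\C^n$ be a bounded pseudoconvex domain with $C^3$ boundary, and let $r$ be any $C^3$ defining function. Then the Diederich--Forn\ae ss indices of $\Omega$ and of $\bd$ are equal.
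\end{theorem}

\begin{proof}
Put $a=\|\nabla r\|/2$, so that $N=a\nu$, $Nr=a$ and $\Hess_r(N,L)=a\bar A$. For null $L$, Lemma \ref{null} gives $g(\nabla_L\nabla_N\nabla r,L)=a\kappa+(La)\bar A$ with $\kappa$ real. The last summand in the large parentheses of \eqref{liu} is $-(La)\bar A$. So the left side of \eqref{liu} is $a^2E_\eta(\psi)$.

Let $0<\eta'<\eta<1$. If $\eta$ is a Diederich--Forn\ae ss exponent, then Lemmas \ref{both}(1) and \ref{strict} give a smooth solution of \eqref{liu} for $\eta'$. If \eqref{liu} has a solution for $\eta$, then Lemmas \ref{strict} and \ref{both}(2) show that $\eta'$ is a Diederich--Forn\ae ss exponent. The two suprema therefore coincide.
\end{proof}

\begin{remark}
The defining functions constructed in Lemma \ref{both}(2) are as smooth as $r$. So for a $C^k$ boundary, $3\le k\le\infty$, the index does not change if Definition \ref{df} is restricted to $C^k$ defining functions. This recovers a result of Harrington \cite{Ha1}.
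\end{remark}

\section{The Diederich--Forn\ae ss index of the worm domains}\label{sec3}

\begin{definition}
Let $\beta>\pi/2$ and $b=\beta-\pi/2$. Let $\chi\ge0$ be a smooth, even, convex function on $\mathbb R$ with zero set $[-b,b]$. The \emph{$\beta$-worm domain} is $\Omega_\beta=\{(z,w)\in\C^2:w\ne0,\ r<0\}$, where
\[
r=|z-e^{ix}|^2-1+\chi(x),\qquad x=\log|w|^2 .
\]
\end{definition}

As in \cite{Liu}, we use the classical fact that $\Omega_\beta$ is a bounded pseudoconvex domain with smooth boundary, whose weakly pseudoconvex points form the annulus $\Sigma=\{(0,w):|x|\le b\}$; see \cite{DF77a,KP08}.

On $\Sigma$ we have $\nu=(-e^{ix},0)$, and the null vectors are the multiples of $L=w\,\partial/\partial w$. From $r_z=\bar z-e^{-ix}$ we find $A=i$, $B=-i$ and $\Gamma=-1$, so $\kappa=0$. Write $w=e^{(x+iy)/2}$, so that $L=\partial_x-i\partial_y$. Then
\begin{equation}\label{worm}
E_\eta(\psi)=\alpha\big(\psi_x^2+(1-\psi_y)^2\big)+\psi_{xx}+\psi_{yy}\qquad\text{on }\Sigma .
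\end{equation}

\begin{theorem}[Liu \cite{Liu}]\label{calcworm}
The Diederich--Forn\ae ss index of $\Omega_\beta$ is $\pi/(2\beta)$.
\end{theorem}

\begin{proof}
Suppose that \eqref{worm} is nonpositive. Let $f(x)$ be the mean of $\psi|_\Sigma$ over a period in $y$. Averaging and the Cauchy--Schwarz inequality give $\alpha(f'^2+1)+f''\le0$ on $[-b,b]$. This says that $(\arctan f')'\le-\alpha$. Since $\arctan$ takes its values in an open interval of length $\pi$, we get $2b\alpha<\pi$.

Conversely, if $2b\alpha<\pi$, then $\psi=\alpha^{-1}\log\cos(\alpha x)$ is smooth near $\Sigma$ and makes \eqref{worm} vanish.

The condition $2b\alpha<\pi$ is equivalent to $\eta<\pi/(2\beta)$, so Theorem \ref{equiv} completes the proof.
\end{proof}

\begin{remark}
The averaging and the extremal function are Liu's. The arctangent replaces his comparison with solutions of a Riccati equation.
\end{remark}

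\end{document}
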